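\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\gen}{\mathrm{Gen}}
\DeclareMathOperator{\prt}{par}
\DeclareMathOperator{\Chi}{Chi}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\KK{\mathbb K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Chaos for weighted shifts on trees]{A short proof of the characterization of chaotic weighted shifts on directed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Weighted shift, directed tree, chaos, fixed point, flow, continued fraction}
\subjclass[2020]{Primary 47A16, 47B37; Secondary 05C05, 31C20}

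\begin{document}

\begin{abstract}
Grosse-Erdmann and Papathanasiou have used generalized continued fractions to characterize the chaotic weighted backward shifts on the spaces $\ell^p$, $1\leq p<\infty$, and $c_0$ over a directed tree. We give a short, self-contained proof of their theorem that treats rooted and unrooted trees together. It rests on a dichotomy: if the backward shift is chaotic, then either the indicator function of the ancestors of a vertex belongs to the space, or summation over a generation is never continuous. This allows us to derive chaos from fixed points alone. As a by-product, the additional condition that is needed on unrooted trees can be replaced by one that involves no continued fraction.
\end{abstract}

\maketitle

\section{Introduction}

Weighted shifts are among the few operators whose dynamics can be read off from explicit data. On $\NN_0$ and $\ZZ$, the hypercyclic ones were determined by Salas \cite{Sal} and the chaotic ones by Grosse-Erdmann \cite{Gro}.

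Jab{\l}o\'nski, Jung and Stochel \cite{JJS} developed the operator theory of shifts on directed trees, and Mart\'inez-Avenda\~no \cite{Mar} brought these operators into linear dynamics. Their hypercyclicity on $\ell^p$ and $c_0$ was settled in \cite{GP1}. Other dynamical properties have since been examined in \cite{AbAb}, \cite{LoPa} and \cite{ACP}.

Chaos is the subject of the paper \cite{GP} by Grosse-Erdmann and Papathanasiou. They attach to every weighted rooted tree a generalized continued fraction $c_p$. Their main theorem says that the backward shift on a weighted $\ell^p$-space is chaotic exactly when $c_p$ is finite on the tree of descendants of each vertex $v$ and, in the absence of a root, takes arbitrarily small values on certain auxiliary trees $V_-^N(v)$, $N\geq 1$. For $c_0$ the same conditions appear after a change of weight. The fixed point methods of \cite{GP} have recently been applied to Ces\`aro spaces over rooted trees \cite{CCZZ}.

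Our purpose is to give a simpler proof of the whole of this theorem, that is, of Theorems 7.1, 7.3, 7.4, 8.1, 8.3 and 8.5 in \cite{GP} and their versions for weighted shifts. They are collected in Theorem \ref{t-main} and Corollary \ref{c-main} below. No result of \cite{GP} is used.

The main new point concerns unrooted trees. In \cite{GP}, periodic points are glued together from two halves whose periods have to be matched, and hypercyclicity is then deduced from a theorem of Grivaux, Matheron and Menet \cite{GMM}. Two special situations are also singled out there in which fixed points suffice, see \cite[Theorems 3.5(i) and 4.6]{GP}. We show that \emph{every} chaotic shift is in one of these two situations, which seems not to have been noticed. A single formula then supplies enough fixed points, on any tree, and their restrictions to generations give both periodic points and mixing directly.

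The remaining steps also become shorter. In \cite{GP}, the continued fraction is identified with the least norm of a flow by optimizing over trees of finite length and passing to a weak$^\ast$ limit. We write the flow down on the infinite tree and check its norm by one induction. For $c_0$, one series defines the new weight, and no universal fixed point has to be constructed.

After fixing the notation in Section \ref{s-not}, we prove the dichotomy in Section \ref{s-fix}; this is done on Fr\'echet sequence spaces, which costs nothing. Section \ref{s-flow} links flows with continued fractions, and Section \ref{s-main} combines the two results. The origin of each borrowed idea is indicated where it is used.

\section{Notation and basic notions}\label{s-not}

\subsection{Trees}
All trees are countable and directed, and they may or may not have a root. As in \cite[Sections 7 and 8]{GP} we assume that every vertex has a child; otherwise no backward shift has dense range. We write $\prt(v)$ for the parent of a vertex $v$ of a tree $V$, $\Chi(v)$ for the set of its children, and $\prt^n$, $\Chi^n$ for the iterates. Let
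\[
V(v)=\bigcup_{n\geq 0}\Chi^n(v),\qquad A(v)=\{\prt^n(v): n\geq 1\}.
\]
The set $A(v)$ of ancestors is finite if $V$ is rooted, and any two such sets differ in only finitely many vertices. A \emph{branch} is an infinite sequence of vertices, each being the parent of the next.

Two vertices $u,v$ are of the same \emph{generation} if $\prt^n(u)=\prt^n(v)$ for some $n\geq 0$. We number the generations as $\gen_n$, $n\in\ZZ$, so that the children of vertices in $\gen_n$ lie in $\gen_{n+1}$. Any generation may serve as $\gen_0$, and the sets $\gen_n$ that precede a root are empty.

Let $V$ be unrooted, $v\in\gen_0$ and $N\geq 1$, and put $v_{-n}=\prt^n(v)$. Following \cite[Section 4]{GP}, the set
\[
V_-^N(v)=\{v\}\cup\Big(\bigcup_{n\in\ZZ}\gen_{nN}\setminus V(v)\Big)
\]
is made into a tree with root $v$. In it, the children of $v_{-nN}$, $n\geq 0$, are $v_{-(n+1)N}$ and the elements of $\Chi^N(v_{-(n+1)N})\setminus\{v_{-nN}\}$, while the children of any other vertex $u$ are the elements of $\Chi^N(u)$. Here $\Chi^N$ refers to $V$.

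Let $\KK=\RR$ or $\CC$. A \emph{flow} on a tree $T$ is a function $f:T\to\KK$ such that
\[
f(u)=\sum_{w\in\Chi(u)}f(w),\quad u\in T,
\]
with absolute convergence. It is a \emph{unit flow} if $T$ has a root at which $f$ equals $1$. Functions on subsets of $V$ are always extended by zero.

\subsection{Sequence spaces}
A \emph{weight} is a family $\mu=(\mu_v)_{v\in V}$ in $\KK\setminus\{0\}$. The spaces $\ell^p(V,\mu)$ and $c_0(V,\mu)$ consist of those $f$ for which $f\mu$ lies in $\ell^p(V)$ or $c_0(V)$, with the norm $\|f\mu\|_p$ or $\|f\mu\|_\infty$. The exponent conjugate to $p$ is $p^*$.

More generally, let $X\subset\KK^V$ be a Fr\'echet space with continuous coordinate functionals that has the sequences $e_v=\chi_{\{v\}}$ as an unconditional basis. We then call $X$ an \emph{unconditional sequence space}. We need two standard properties of unconditional bases, both of which are evident in $\ell^p$ and $c_0$.
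\begin{enumerate}
\item[(U1)] If $f\in X$ and $a\in\ell^\infty(V)$, then $af\in X$. If $f_k\to 0$ in $X$ and $\|a_k\|_\infty\leq 1$, then $a_kf_k\to 0$.
\item[(U2)] If $f\in X$ and each vertex lies in only finitely many of the sets $W_k\subset V$, then $f\chi_{W_k}\to 0$.
\end{enumerate}

\subsection{Backward shifts}
A weight $\lambda$ defines the shift
\[
(B_\lambda f)(v)=\sum_{u\in\Chi(v)}\lambda_uf(u),
\]
which is called $B$ when $\lambda=1$. Up to Corollary \ref{c-main} we only deal with $B$. An \emph{operator} on $X$ is a continuous linear self-map. If $B$ is one, then its fixed points are the flows on $V$ that lie in $X$, and for $f\in X$ we have
\begin{equation}\label{e-iter}
(B^Nf)(v)=\sum_{u\in\Chi^N(v)}f(u),\qquad B^N(f\chi_{\gen_n})=(B^Nf)\chi_{\gen_{n-N}},
\end{equation}
the series being absolutely convergent.

\subsection{Linear dynamics}
An operator $S$ on a separable Fr\'echet space is \emph{chaotic} if it has a dense orbit and its periodic points, which form a linear subspace, are dense. It is \emph{mixing} if, for all non-empty open sets $U_1,U_2$, the set $S^n(U_1)$ meets $U_2$ for all large $n$. Birkhoff's transitivity theorem implies that a mixing operator has a dense orbit, see \cite{GrPe}.

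\section{The r\^ole of fixed points}\label{s-fix}

In an unrooted tree, a flow on $V(v)$ can be continued to a flow on $V$ by sending its mass back along the ancestors of $v$. The result may fail to lie in the space, unless this mass is cancelled by that of other vertices in the generation of $v$. The following notion decides whether the cancellation can be done at small cost.

\begin{definition}
A generation $G$ is \emph{summable} for an unconditional sequence space $X$ if the functional
\[
\sigma_G(f)=\sum_{u\in G}f(u),
\]
defined on the finitely supported sequences, is continuous in the topology of $X$.
\end{definition}

In that case $\sigma_G$ extends continuously to $X$, where it is given by the same, absolutely convergent, series. For $X=\ell^p(V,\mu)$, summability means that $1/\mu\in\ell^{p^*}(G)$, and for $X=c_0(V,\mu)$ that $1/\mu\in\ell^1(G)$.

We will pass between $V$ and $V_-^N(v)$ by a change of signs that is taken from \cite[Section 4]{GP}. Given $v$, let $s_N$ be $1$ at the vertices $v_{-nN}$, $n\geq 0$, let it be $-1$ on the rest of $V_-^N(v)$, and $0$ elsewhere. If $B$ is an operator on $X$ and $f\in X$, then
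\begin{equation}\label{e-sign}
s_Nf\text{ is a flow on }V_-^N(v)\iff B^Nf=f\text{ on }V_-^N(v)\setminus\{v\}.
\end{equation}
Indeed, the flow equation at $v_{-nN}$, $n\geq0$, is a rearrangement of the equation $B^Nf=f$ at $v_{-(n+1)N}$, and at every other vertex the two equations differ only by a factor $-1$.

\begin{theorem}\label{t-fix}
If $B$ is an operator on an unconditional sequence space $X$ over a tree $V$, then the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $B$ is chaotic;
\item[\rm (ii)] the periodic points of $B$ are dense;
\item[\rm (iii)] for each $v\in V$, $X$ contains a unit flow on $V(v)$ and, if $V$ is unrooted, unit flows $g_k$ on some trees $V_-^{N_k}(v)$ such that $g_k\to e_v$;
\item[\rm (iv)] for each $v\in V$, $X$ contains a unit flow on $V(v)$; moreover, $\chi_{A(v)}\in X$ for some (hence every) $v$, or no generation is summable.
\end{enumerate}
They imply that $B$ is mixing.
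\end{theorem}

\begin{proof}
Clearly, (i) implies (ii).

(ii) $\Longrightarrow$ (iii). Let $v\in\gen_0$, and choose points $f_k\to e_v$ of periods $N_k$. After rescaling we may assume that $f_k(v)=1$. Let $N=N_1$, and let $h$ be the restriction of $f_1$ to $\bigcup_{n\in\ZZ}\gen_{nN}$. By \eqref{e-iter} we have $B^Nh=h$, so that $h+Bh+\dots+B^{N-1}h$ is a fixed point with value $1$ at $v$. Its restriction to $V(v)$ is a unit flow in $X$. If $V$ is unrooted, then $g_k=s_{N_k}f_k$ is a unit flow on $V_-^{N_k}(v)$ by \eqref{e-sign}, and $g_k-e_v=s_{N_k}(f_k-e_v)\to 0$ by (U1).

(iii) $\Longrightarrow$ (iv). In a rooted tree $A(v)$ is finite. So let $V$ be unrooted, let $G=\gen_0$ be summable, and let $v\in G$. We must show that $\chi_{A(v)}\in X$.

Since $s_{N_k}g_k\to e_v$ and $\sigma_G(e_v)=1$, we can fix $k$ such that $f=s_{N_k}g_k$ satisfies $\sigma_G(f)\neq 0$. Write $N=N_k$. As $s_Nf=g_k$, \eqref{e-sign} shows that $B^Nf=f$ on $\gen_{-nN}$ for all $n\geq 1$. By induction, $B^{nN}f=f$ on $\gen_{-nN}$. The sets $\Chi^{nN}(v_{-nN})$ increase to $G$, and therefore
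\[
f(v_{-nN})=\sum_{u\in\Chi^{nN}(v_{-nN})}f(u)\longrightarrow\sigma_G(f)\neq 0\quad\text{as }n\to\infty.
\]
It follows from (U1) that $h=\sum_{n\geq 1}e_{v_{-nN}}$ lies in $X$. Hence so does $h+Bh+\dots+B^{N-1}h$, which differs from $\chi_{A(v)}$ at only finitely many vertices.

(iv) $\Longrightarrow$ (i). Call a sequence a \emph{slice} if it is the restriction of a fixed point of $B$ to one generation. We claim that the slices span a dense subspace $D$ of $X$.

For each $v$, let $f_v\in X$ be a unit flow on $V(v)$. If $x$ has finite support in a generation $G$, then
\[
\phi=\sum_{v\in G}x(v)\big(f_v+\chi_{A(v)}\big)
\]
is a flow on $V$ that agrees with $x$ on $G$. If the sequences $\chi_{A(v)}$ lie in $X$, then so does $\phi$, and every $e_v$ is a slice. In any case $\phi\in X$ when $\sigma_G(x)=0$, because $\sum_vx(v)\chi_{A(v)}$ then has finite support. Now, if $G$ is not summable, there are finitely supported $y_k\to 0$ with $\sigma_G(y_k)=1$, and by (U1) we may take them supported in $G$. Each $e_v$, $v\in G$, is then the limit of the slices $e_v-y_k$. This proves the claim.

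Let $x=\phi\chi_{\gen_0}$ be a slice, with $\phi$ a fixed point, and put $x_n=\phi\chi_{\gen_n}$, $n\in\ZZ$. Then $Bx_n=x_{n-1}$. Thus $\sum_{n\in\ZZ}x_{nN}$ has period $N$, and by (U2) it tends to $x$ as $N\to\infty$. Hence the periodic points are dense. Also, $B^nx=x_{-n}\to 0$ and $x=B^nx_n$ with $x_n\to 0$ as $n\to\infty$. By linearity, for any $y,z\in D$ we have $B^ny\to 0$ and $z=B^nz_n$ for some $z_n\to 0$, so that
\[
y+z_n\to y\quad\text{and}\quad B^n(y+z_n)\to z.
\]
Therefore $B$ is mixing, and it is chaotic.
\end{proof}

\begin{remark}
The equivalence of (i), (ii) and (iii) and the mixing property are due to Grosse-Erdmann and Papathanasiou \cite[Theorems 3.5 and 4.3]{GP}. The two alternatives in (iv) are their sufficient conditions mentioned in the Introduction, and the cancellation of masses occurs in the proof of \cite[Theorem 4.6]{GP}. What we add is the implication (iii) $\Longrightarrow$ (iv), which closes the cycle. The passage between periodic and fixed points goes back to \cite{Gro}, and the last step of the proof is the usual argument for Kitai's criterion, see \cite{GrPe}.
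\end{remark}

\section{Flows and continued fractions on rooted trees}\label{s-flow}

Let $T$ be a tree with root $o$ and $\mu$ a weight on $T$. Only $|\mu|$ matters in this section, so we take $\mu>0$. For $a,b\in[0,\infty]$ we write $a\oplus b=\|(a,b)\|_p$, and we agree that $1/\infty=0$ and $0\cdot\infty=0$.

\begin{definition}
For $p=1$, let $c_1(T,\mu)$ be the infimum of $\sum_{n\geq 1}\mu_{u_n}$ over all branches $(o,u_1,u_2,\ldots)$. For $1<p\leq\infty$ and $q=p^*$, put
\begin{equation}\label{e-rec}
\gamma_0(u)=0,\qquad \rho_m(u)=\mu_u\oplus\gamma_m(u),\qquad \gamma_{m+1}(u)=\Big(\sum_{w\in\Chi(u)}\rho_m(w)^{-q}\Big)^{-1/q}
\end{equation}
for $u\in T$ and $m\geq 0$. By induction these numbers increase with $m$, and we let $c_p(T,\mu)=\lim_m\gamma_m(o)$.
\end{definition}

These are the constants of \cite[Definition 5.1 and Remark 5.2]{GP}: written out, $\gamma_m(o)$ is the continued fraction given there, cut off after $m$ generations.

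The next result is \cite[Theorems 6.6(a), 6.8(a), 6.9(a)]{GP} for our leafless trees. As is pointed out in \cite{GP}, it is a form of Thomson's principle, and \eqref{e-rec} expresses the series and parallel laws; see \cite{LyPe} for $p=2$, and \cite[Lemma 3.1]{PePe}, \cite{ARSW}, \cite{ArLe} for nonlinear versions. The flow in our proof is the familiar one that splits according to conductances. It is found in \cite{GP} as a limit of minimizers, whereas we take it as the starting point.

\begin{proposition}\label{p-flow}
Let $1\leq p\leq\infty$. If $p>1$, assume that $1/\mu\in\ell^{p^*}(\Chi(u))$ for all $u\in T$. Then
\[
c_p(T,\mu)=\inf\big\{\|(f-e_o)\mu\|_p: f\text{ is a unit flow on }T\big\}.
\]
\end{proposition}

\begin{proof}
Given a unit flow $f$, let $E_m(u)$ be the $p$-norm of $f\mu$ on $\Chi(u)\cup\dots\cup\Chi^m(u)$. Then $E_0=0$,
\begin{equation}\label{e-E}
E_{m+1}(u)=\big\|\big(|f(w)|\mu_w\oplus E_m(w)\big)_{w\in\Chi(u)}\big\|_p,
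\end{equation}
and $E_m(u)$ increases to a limit $E(u)$, with $E(o)=\|(f-e_o)\mu\|_p$. In what follows, $w$ runs through $\Chi(u)$.

Let $p>1$, so that $0<\gamma_m(u)<\infty$ for $m\geq 1$. We have $|f|\gamma_m\leq E_m$ on $T$ for all $m$. This is clear for $m=0$, and if it holds for $m$, then H\"older's inequality and \eqref{e-E} give
\[
|f(u)|\leq\sum_w|f(w)|\leq\frac{\|(f(w)\rho_m(w))_w\|_p}{\gamma_{m+1}(u)}\leq\frac{E_{m+1}(u)}{\gamma_{m+1}(u)}.
\]
Thus $c_p(T,\mu)\leq E(o)$.

For the converse, let $\gamma=\lim_m\gamma_m$ and $\rho=\mu\oplus\gamma$. We may assume that $\gamma(o)<\infty$. Since $\rho_m\geq\mu$, dominated convergence in \eqref{e-rec} yields
\begin{equation}\label{e-par}
\gamma(u)^{-q}=\sum_w\rho(w)^{-q}.
\end{equation}
Define $f(o)=1$ and, for $w\in\Chi(u)$,
\[
f(w)=f(u)\Big(\frac{\gamma(u)}{\rho(w)}\Big)^q\ \text{ if }\gamma(u)<\infty,\qquad f(w)=0\ \text{ otherwise}.
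\]
Then $f$ vanishes wherever $\gamma$ is infinite, and so $f$ is a unit flow by \eqref{e-par}. Moreover,
\[
\|(f(w)\rho(w))_w\|_p=f(u)\gamma(u).
\]
For $p<\infty$ this follows from \eqref{e-par} and $pq=p+q$; for $p=\infty$, each term with $\rho(w)<\infty$ equals the right-hand side. By \eqref{e-E} and induction we obtain $E_m\leq f\gamma$ on $T$ for all $m$. Hence $E(o)\leq\gamma(o)=c_p(T,\mu)$.

Finally, let $p=1$. The indicator function of a branch starting at $o$ is a unit flow, which gives one inequality. For the other, let $f$ be a unit flow with $E(o)<\infty$. We have $E(u)=\sum_w(|f(w)|\mu_w+E(w))$ and $|f(u)|\leq\sum_w|f(w)|$. By averaging, every $u$ with $f(u)\neq 0$ therefore has a child $w$ with $f(w)\neq 0$ and
\[
\mu_w+\frac{E(w)}{|f(w)|}\leq\frac{E(u)}{|f(u)|}.
\]
Choosing such children successively, we get a branch $(o,u_1,u_2,\ldots)$ with $\sum_{n\geq 1}\mu_{u_n}\leq E(o)$.
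\end{proof}

\section{Chaos on $\ell^p$ and $c_0$ over arbitrary trees}\label{s-main}

Let $X=\ell^p(V,\mu)$ with $1\leq p<\infty$, or let $X=c_0(V,\mu)$ and $p=\infty$. To cover all these spaces in one statement, we call a weight $\nu$ on $V$ \emph{admissible} if $\nu=\mu$ in the first case, and if $\mu/\nu\in c_0(V)$ in the second. For $p<\infty$, assertions (ii) and (iii) below thus coincide.

\begin{theorem}\label{t-main}
Let $B$ be an operator on $X$, where $V$ is a rooted or unrooted tree. For a vertex $v$ and a weight $\nu$, consider the conditions
\begin{gather}
c_p(V(v),\nu)<\infty,\label{e-right}\\
\inf_{N\geq 1}c_p(V_-^N(v),\nu)=0,\label{e-left}
\end{gather}
the second being omitted if $V$ is rooted. Then the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $B$ is chaotic;
\item[\rm (ii)] some admissible weight satisfies \eqref{e-right} and \eqref{e-left} for all $v\in V$;
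\item[\rm (iii)] for each $v\in V$, some admissible weight satisfies \eqref{e-right} and \eqref{e-left};
\item[\rm (iv)] for each $v\in V$, some admissible weight satisfies \eqref{e-right}; moreover, $\chi_{A(v)}\in X$ for some $v$, or $1/\mu\notin\ell^{p^*}(G)$ for every generation $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu$ be admissible. Then $\ell^p(V,\nu)$ embeds continuously in $X$. Since $f\mapsto(B^Nf)(u)$ is continuous on $X$, the sequence $1/\mu$, and with it $1/\nu$, lies in $\ell^{p^*}(\Chi^N(u))$ for all $u$ and $N$. Apart from at most one vertex, every set of children in $V(v)$ or $V_-^N(v)$ is contained in such a set $\Chi^N(u)$. So Proposition \ref{p-flow} applies to all these trees. It shows that \eqref{e-right} holds if and only if $\ell^p(V,\nu)$ contains a unit flow on $V(v)$, and that \eqref{e-left} holds if and only if $e_v$ is a limit in $\ell^p(V,\nu)$ of unit flows on trees $V_-^N(v)$.

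For $p<\infty$ the result is now Theorem \ref{t-fix}. For $p=\infty$, that theorem shows that (iii) and (iv) each imply (i), and that (i) implies the second half of (iv). As (ii) implies (iii) and the first half of (iv), it remains to derive (ii) from (i) for $X=c_0(V,\mu)$.

Let $(u_k)_{k\geq 1}$ run through each vertex infinitely often. Theorem \ref{t-fix} provides unit flows $f_k\in X$ on $V(u_k)$ and $g_k\in X$ on some $V_-^{N_k}(u_k)$ with $\|g_k-e_{u_k}\|\leq 2^{-k}$; if $V$ is rooted, put $g_k=e_{u_k}$. The series
\[
h=\sum_{k\geq 1}\Big(\frac{|f_k|}{2^k\|f_k\|}+k\,|g_k-e_{u_k}|\Big)
\]
converges in $X$, and $h>0$ everywhere. Thus $\nu=1/h$ is admissible. Each $f_k\nu$ is bounded and $\|(g_k-e_{u_k})\nu\|_\infty\leq 1/k$, which proves (ii).
\end{proof}

We now move the weight to the operator. Given a weight $\lambda$ and $u\in V(w)$, let $\lambda(w\to u)$ be the product of $\lambda$ along the path from $w$ to $u$, with $w$ excluded. For $v\in V$ put
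\[
\mu^v_u=\frac{\lambda(w\to v)}{\lambda(w\to u)},\quad u\in V,
\]
where $w$ is any vertex with $u,v\in V(w)$. In particular, $\mu^v_u=1/\lambda(v\to u)$ on $V(v)$.

\begin{corollary}\label{c-main}
Let $B_\lambda$ be an operator on $\ell^p(V)$, $1\leq p<\infty$, or on $c_0(V)$, in which case $p=\infty$. It is chaotic if and only if, for each $v\in V$,
\[
c_p(V(v),\mu^v/\eps)<\infty\quad\text{and, if $V$ is unrooted,}\quad\inf_{N\geq 1}c_p(V_-^N(v),\mu^v/\eps)=0.
\]
Here $\eps=1$ if $p<\infty$. If $p=\infty$, the conditions are to hold for some $\eps\in c_0(V)$ without zeros, and it is immaterial whether $\eps$ may depend on $v$.
\end{corollary}

\begin{proof}
Fix a vertex $o$ and let $\mu=\mu^o$. Since $\lambda_u=\mu_{\prt(u)}/\mu_u$, the isometry $f\mapsto f\mu$ conjugates $B$ on $\ell^p(V,\mu)$ or $c_0(V,\mu)$ to $B_\lambda$. Each $\mu^v$ is a constant multiple of $\mu$, and $c_p$ is homogeneous in the weight. So Theorem \ref{t-main} gives the assertion.
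\end{proof}

\begin{remark}
Two of the statements in \cite{GP} are worded slightly differently.

(a) In \cite[Theorem 7.4(iii)]{GP} the weight $\nu$ is only given on $V(v)$. This makes no difference, since it can be extended to an admissible weight on $V$.

(b) In \cite[Theorem 8.3]{GP}, where $p=1$, condition \eqref{e-left} only involves those branches of $V_-^N(v)$ that stay among the ancestors of $v$ or leave them at the first step. Any other branch has the form $(v,v_{-N},\ldots,v_{-(j-1)N},u_1,u_2,\ldots)$ with $j\geq 2$ and $u_1\notin A(v)$. Then $(v,u_j,u_{2j},\ldots)$ is a branch of $V_-^{jN}(v)$ that leaves the ancestors at once, and its sum of weights is no larger. So the two conditions agree.
\end{remark}

\begin{remark}
Assertion (iv) of Theorem \ref{t-main} does not appear in \cite{GP}. It shows that the trees $V_-^N(v)$ are never needed in order to decide chaos. For example, let $V$ be unrooted and $1<p<\infty$. An operator $B_\lambda$ on $\ell^p(V)$ is chaotic exactly when $c_p(V(v),\mu^v)<\infty$ for all $v$ and, in addition,
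\[
\sum_{n\geq 1}|\lambda(\prt^n(v)\to v)|^p<\infty\ \text{ for some $v$,}\quad\text{or}\quad\sum_{u\in G(v)}|\mu^v_u|^{-p^*}=\infty\ \text{ for all $v$,}
\]
where $G(v)$ is the generation of $v$. This extends \cite[Theorem 8.10]{GP} to all unrooted trees and all weights.
\end{remark}

\end{document}
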